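\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ml}{\mathfrak{M}_{0}^{lin}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Smallest Attainable Size of Heteroskedasticity and Autocorrelation Robust Tests}
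\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{PP19} give a condition under which a robust F-type test has size one for every critical value, provided its covariance estimator is defined and nonnegative definite on the whole sample space. We obtain a lower bound on size that needs neither proviso. For nonnegative definite estimators the bound is sharp for every covariance model and every exceptional set. It yields a necessary and sufficient condition for the existence of any size-controllable statistic of this kind. For semialgebraic covariance models we prove a zero-one law: either the classical F-statistic with a polynomial weight is size-controllable, or every invariant test with bounded confidence sets has size one. For general models the smallest attainable size can be any number between zero and one. If stationary AR(2) errors are allowed, every test of a trend coefficient whose power approaches one at distant alternatives has size one.
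\end{abstract}

\section{Introduction}

Heteroskedasticity and autocorrelation robust tests can overreject severely, and a larger critical value does not always help. \cite{PP16} trace this to the singular limit points of the covariance model, and \cite{PP18} give sufficient conditions under which size can be controlled at every level. The central result of \cite{PP19}, their Theorem 3.1, is a converse. If one of certain linear spaces derived from the covariance model lies in the span of the regressors, then an F-type test has size one for every critical value. Subsequent work treats the usual heteroskedasticity robust statistics in detail (\cite{PP25}), and characterizes their size controllability when a single restriction is tested (\cite{PP26}).

Theorem 3.1 of \cite{PP19} assumes that the covariance estimator is nonnegative definite and that the exceptional set $N$, where the estimators may be undefined or discontinuous, is empty. The second assumption typically fails for prewhitening, data-driven bandwidths and feasible generalized least squares, and it fails for the trend tests of \cite{V98} and \cite{BV05}. These are the procedures designed to cope with strong correlation. Results allowing $N\neq\emptyset$ are available under additional assumptions. Theorem 5.19 of \cite{PP16} requires a rescaled covariance matrix to have a limit of maximal rank, \cite{P17} studies particular prewhitened estimators, and Theorem 3.12 of \cite{PP19} requires the model to contain all sums of an AR(2) process and white noise. These results leave open when size one is a defect of the chosen statistic and when it is a feature of the testing problem.

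We answer this question. The relevant object is the set $\K$ of limits of the normalized covariance matrix of the residuals, taken along sequences on which the variance of the least squares estimator diverges relative to that of the residuals. The condition of \cite{PP19} says precisely that $\K$ is nonempty. For any covariance model and any $N$, we show that the smallest size attainable with a nonnegative definite covariance estimator is the supremum over $\K$ of the Gaussian probability of the complement of $N$. The case $N=\emptyset$ is their theorem. It follows that a size-controllable statistic exists if and only if the union of the column spaces of the matrices in $\K$ has a closure of measure zero.

More is true for semialgebraic covariance models, which include ARMA, heteroskedasticity, cluster and spatial autoregressive models. If the union just mentioned is a null set, the classical F-statistic becomes size-controllable after multiplication by a squared polynomial in the normalized residuals. Otherwise every invariant test with almost surely bounded confidence sets has size one. For a single restriction, so does every test whose power approaches one at distant alternatives. This zero-one law is false for general covariance models: using a Besicovitch-type construction we show that every value in $(0,1)$ occurs as the smallest attainable size.

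For convex models, for ARMA models of any order, and for stationary models containing the AR(2) processes, we show that the condition of \cite{PP19} alone forces size one for all tests whose power approaches one, for any number of restrictions. On the other hand, we exhibit a stationary model that satisfies their condition and in which a statistic of \cite{V98} is size-controllable. Thus the assumption $N=\emptyset$ cannot simply be deleted from their theorem.

Our negative results belong to the line of work on unbounded confidence sets of \cite{GH87} and \cite{D97}, the latter covering an intercept with autoregressive errors. Passing to mixtures of null distributions is a classical device, see \cite{BM20} and the references there. The main difficulty in the zero-one law is that all limiting distributions may be singular while the tests are merely measurable, so that weak convergence is of no use. We overcome it by adapting an argument of \cite{KR18} from the theory of Kakeya sets.

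Section \ref{frame} fixes the setting. Section \ref{size} contains the results on size, and Section \ref{power} those on arbitrary tests with nontrivial power. Trends are treated in Section \ref{trends}. The proofs are collected in the appendices.

\section{Framework\label{frame}}

\subsection{The model and basic notation}

Let $\mathbf{Y}=X\beta+\mathbf{U}$, where $X$ is a fixed $n\times k$ matrix of rank $k$, $1\leq k<n$. The vector $\mathbf{U}$ is centered Gaussian with covariance matrix $\sigma^{2}\Sigma$. Here $0<\sigma^2<\infty$, and $\Sigma$ belongs to the \emph{covariance model} $\CC$, a nonempty set of positive definite matrices. We test $R\beta=r$ against $R\beta\neq r$, where $R$ is $q\times k$ of rank $q\geq1$. Put
\[
\M=\spn(X),\qquad \M_0=\{X\beta:R\beta=r\},\qquad \Ml=\{X\beta:R\beta=0\},\qquad m=n-k.
\]
We write $P_{\mu,\Phi}$ for the Gaussian measure with mean $\mu$ and covariance matrix $\Phi$, and $E_{\mu,\Phi}$ for its expectation. A \emph{test} is a Borel function $\varphi:\R^n\to[0,1]$. Its \emph{size} is the supremum of $E_{\mu_0,\sigma^2\Sigma}\varphi$ over $\mu_0\in\M_0$, $\sigma^2>0$ and $\Sigma\in\CC$. A statistic $T$ is \emph{size-controllable} if the size of the test $\{T\geq C\}$ tends to zero as $C\to\infty$.

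Lebesgue measure in any dimension is denoted by $\lambda$, and null sets refer to it. The closed unit ball is $B$, the spectral norm of a matrix is $\|\cdot\|$, and $\Pi_{\mathcal{L}}$ is the orthogonal projection onto $\mathcal{L}$. For an affine space $\mathcal{A}$, the group $G(\mathcal{A})$ consists of the maps $y\mapsto\delta(y-a)+a^*$ with $\delta\neq0$ and $a,a^*\in\mathcal{A}$. The least squares estimator and residual vector are $\hat\beta(y)$ and $\hat u(y)$.

Let the columns of $Q_0$, $Q_1$, $Q_2$ be orthonormal bases of $\Ml$, $\M\cap(\Ml)^{\bot}$, $\M^{\bot}$, respectively, and let $Q=(Q_1,Q_2)$. For $\mu_0\in\M_0$ define
\[
b(y)=Q_1'(y-\mu_0)\in\R^q,\qquad u(y)=Q_2'y\in\R^m,\qquad F(y)=\|b(y)\|^2/\|u(y)\|^2,
\]
with $F=0$ on $\M$. None of these depends on $\mu_0$. We have $R\hat\beta(y)-r=Db(y)$ for the nonsingular matrix $D=R(X'X)^{-1}X'Q_1$, and $F$ is a constant multiple of the classical F-statistic.

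\subsection{Classes of tests}

The following is Assumption 1 of \cite{PP19}. We call a closed, $G(\M)$-invariant null set in $\R^n$ \emph{admissible}.

\begin{assumption}\label{A1}
The set $N$ is admissible. The estimators $\check\beta:\R^n\setminus N\to\R^k$ and $\check\Omega:\R^n\setminus N\to\R^{q\times q}$ are continuous, and $\check\Omega$ is symmetric and almost everywhere nonsingular. For $y\notin N$, $\delta\neq0$ and $\eta\in\R^k$,
\[
\check\beta(\delta y+X\eta)=\delta\check\beta(y)+\eta,\qquad\check\Omega(\delta y+X\eta)=\delta^2\check\Omega(y).
\]
\end{assumption}

The associated \emph{F-type statistic with exceptional set $N$} is
\[
T(y)=(R\check\beta(y)-r)'\check\Omega^{-1}(y)(R\check\beta(y)-r),
\]
with $T(y)=0$ if $y\in N$ or $\check\Omega(y)$ is singular. We call $T$ \emph{definite} if $\check\Omega$ is nonnegative definite on $\R^n\setminus N$. Since $T$ is $G(\M_0)$-invariant, its null distribution does not depend on $\mu_0$ or $\sigma^2$. We also need two larger classes of tests.

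\begin{definition}
A test $\varphi$ is \emph{Wald-like} if there is a $G(\M)$-invariant Borel function $h:\R^n\to[0,\infty]$, finite almost everywhere, such that $\varphi=1$ almost everywhere on $\{F\geq h\}$. It has \emph{full limiting power} if $E_{\mu,I_n}\varphi\to1$ whenever $\mu\in\M$ and $\dist(\mu,\M_0)\to\infty$.
\end{definition}

\begin{remark}\label{classes}
(i) If $T$ is a definite F-type statistic, then $\{T\geq C\}$ is Wald-like, even if $C$ is a real-valued $G(\M)$-invariant Borel function of the data. See Lemma \ref{threshold}.

(ii) Let $W$ be a $G(\M_0)$-invariant rejection region whose confidence set $\{r+R\eta:y-X\eta\notin W\}$ is bounded for almost every $y$. Then the test is Wald-like. For $h(y)$ take one plus the supremum of $F$ over $(y+\M)\setminus W$, with $\sup\emptyset=0$. This function is Lebesgue measurable, and becomes Borel after a change on an invariant null set.

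(iii) Wald-like tests have full limiting power, because the law of $h$ under $P_{\mu,I_n}$ is the same for all $\mu\in\M$, while $F$ diverges in probability. Replacing $I_n$ in the definition by another positive definite matrix gives the same class, since nonsingular centered Gaussian measures are equivalent.
\end{remark}

\section{Results on the smallest attainable size\label{size}}

\subsection{A result for general covariance models}

Let $\mathbb{J}(\Ml,\CC)$ be the collection of column spaces of those matrices in the closure of
\[
\big\{\Pi_{(\Ml)^\bot}\Sigma\Pi_{(\Ml)^\bot}/\tr(\Pi_{(\Ml)^\bot}\Sigma):\Sigma\in\CC\big\}
\]
that have rank less than $q+m$. Theorem 3.1 of \cite{PP19} states that a definite F-type statistic with $N=\emptyset$ gives size one for every critical value if
\begin{equation}\label{cond}
\mathcal{S}\subseteq\spn(X)\quad\text{for some }\mathcal{S}\in\mathbb{J}(\Ml,\CC).
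\end{equation}
To treat general $N$ we have to record how the residuals behave when this happens.

\begin{definition}
For $\Sigma\in\CC$ put
\[
t(\Sigma)=\tr(Q_2'\Sigma Q_2),\qquad \tau(\Sigma)=\frac{\tr(Q_1'\Sigma Q_1)}{t(\Sigma)},\qquad V(\Sigma)=\frac{Q_2'\Sigma Q_2}{t(\Sigma)}.
\]
Let $\K$ be the set of all limits of $V(\Sigma_j)$ along sequences in $\CC$ with $\tau(\Sigma_j)\to\infty$. Write $\bar P_K=P_{0,Q_2KQ_2'}$, and set
\[
\U=\{y\in\R^n:u(y)\in\spn(K)\text{ for some }K\in\K\},\qquad \alpha(N)=\sup_{K\in\K}\bar P_K(\R^n\setminus N).
\]
A supremum over an empty $\K$ is zero.
\end{definition}

\begin{lemma}\label{equiv}
Condition (\ref{cond}) holds if and only if $\tau$ is unbounded on $\CC$, that is, if and only if $\K\neq\emptyset$. If it fails, $F$ is size-controllable.
\end{lemma}

\begin{theorem}\label{main}
Let $\CC$ be an arbitrary covariance model.
\begin{enumerate}
\item Let $T$ be an F-type statistic with exceptional set $N$, and let $O$ be the interior of the set of all $y\notin N$ at which $\check\Omega(y)$ is nonnegative definite. Then
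\begin{equation}\label{lower}
\sup_{\Sigma\in\CC}P_{\mu_0,\sigma^2\Sigma}(T\geq C)\geq\sup_{K\in\K}\bar P_K(O)
\end{equation}
for all real $C$, all $\mu_0\in\M_0$ and all $\sigma^2>0$. If $T$ is definite, the right-hand side equals $\alpha(N)$.
\item For every admissible $N$ there is a definite F-type statistic $T$ with exceptional set $N$ and $\check\beta=\hat\beta$ such that the size of $\{T\geq C\}$ converges to $\alpha(N)$ as $C\to\infty$.
\end{enumerate}
\end{theorem}

By Lemma \ref{equiv}, condition (\ref{cond}) is equivalent to $\alpha(\emptyset)=1$. Part 1 therefore contains Theorem 3.1 of \cite{PP19}, and the conclusion of that theorem holds for all definite statistics with a given $N$ if and only if $\alpha(N)=1$. The other extreme, $\alpha(N)=0$, has a geometric description.

\begin{corollary}\label{iff}
Let $\CC$ be an arbitrary covariance model and let $N$ be admissible. A size-controllable definite F-type statistic with exceptional set $N$ exists if and only if $\U\subseteq N$. Consequently, a size-controllable definite F-type statistic exists if and only if $\cl(\U)$ is a null set.
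\end{corollary}

\subsection{A zero-one law for semialgebraic covariance models}

We call $\CC$ \emph{semialgebraic} if the cone $\{\sigma^2\Sigma:\sigma^2>0,\Sigma\in\CC\}$ is a finite union of sets each defined by finitely many polynomial equations and inequalities. This holds whenever $\Sigma$ is a rational function of a parameter ranging over a semialgebraic set. Examples are ARMA models of bounded order, unrestricted stationary autocorrelation, unrestricted heteroskedasticity, arbitrary correlation within given clusters, factor models, and spatial autoregressions.

\begin{theorem}\label{zeroone}
For a semialgebraic covariance model the following are equivalent.
\begin{enumerate}
\item[(a)] $\U$ is a null set.
\item[(b)] There is a nonzero homogeneous polynomial $p$ on $\R^m$ such that
\[
T_p(y)=F(y)\,p\big(u(y)/\|u(y)\|\big)^2
\]
is size-controllable.
\item[(c)] Some Wald-like test has size less than one.
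\item[(d)] For each $i=1,\ldots,q$, the single restriction $R_{i\cdot}\beta=r_i$ admits a test with full limiting power and size less than one.
\end{enumerate}
\end{theorem}

The statistic $T_p$, set to zero on $\M$, is a definite F-type statistic with $N=\M\cup\{y:p(u(y))=0\}$. Thus, if no polynomial weight makes $F$ size-controllable, no equivariant estimators with $\check\Omega$ nonnegative definite and no invariant data-driven critical value bring the size below one. For $q=1$ the same is true of all tests with full limiting power, including randomized and noninvariant ones.

\begin{remark}\label{remq}
(i) Condition (a) fails if $\K$ contains a nonsingular matrix, but it can also fail when every element of $\K$ has rank one. An example is $\Sigma=s\Pi_{\M}+vv'+s^{-1}\Pi_{\M^\bot}$ with $s\geq1$ and $v$ an arbitrary unit vector in $\M^\bot$. Here $\U=\R^n$.

(ii) In (d) the single restrictions cannot be replaced by the joint hypothesis. Let $q=2$ and $\Sigma=\Pi_{\Ml}+Q\diag(s,s^{-1},I_m)Q'$ with $s\geq1$. Again $\U=\R^n$. But $|b_1b_2|/\|u\|^2$ is pivotal, and rejecting for large values gives a test with full limiting power.
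\end{remark}

It is natural to ask whether the smallest attainable size is zero or one in every covariance model. The answer is no.

\begin{theorem}\label{kakeya}
Suppose $n-k\geq3$, and let $0<\alpha_0<1$. There is a covariance model in which every Wald-like test has size at least $\alpha_0$, while for some definite F-type statistic $T$ the size of $\{T\geq C\}$ converges to $\alpha_0$ as $C\to\infty$.
\end{theorem}

The condition $n-k\geq3$ is needed. For $n-k\leq2$ every $K\in\K$ is nonsingular or of rank one, so $\alpha(N)\in\{0,1\}$ for all admissible $N$. Theorem \ref{main} then excludes the conclusion.

\section{Results concerning power\label{power}}

For important covariance models, condition (\ref{cond}) rules out every test with full limiting power and size less than one, whatever the value of $q$. We begin with a criterion.

\begin{proposition}\label{domination}
Let $\Phi_j$ be positive multiples of elements of $\CC$ whose smallest eigenvalues are bounded away from zero. Suppose that $\tr(Q_2'\Phi_jQ_2)$ is bounded and $\tr(Q_1'\Phi_jQ_1)\to\infty$. Then every test with full limiting power has size one.
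\end{proposition}

A variant of the argument gives a bound on power in convex models, such as those of unrestricted heteroskedasticity, cluster correlation or stationary autocorrelation.

\begin{proposition}\label{convex}
Suppose that $\{\sigma^2\Sigma:\sigma^2>0,\Sigma\in\CC\}$ is convex and that (\ref{cond}) holds. Then every test $\varphi$ of size $\alpha$ satisfies, for all $\sigma^2>0$ and $\Sigma\in\CC$,
\[
\liminf_{\mu\in\M,\ \dist(\mu,\M_0)\to\infty}E_{\mu,\sigma^2\Sigma}\varphi\leq\alpha .
\]
\end{proposition}

We turn to stationary errors. For a spectral density $f$ let $\Sigma(f)$ have entries $\int_{-\pi}^{\pi}e^{-\iota(j-l)\omega}f(\omega)d\omega$, where $\iota^2=-1$. For a set $\FF$ of spectral densities integrating to one, let $\CC(\FF)=\{\Sigma(f):f\in\FF\}$. The sets $\FF_{\mathrm{AR}(2)}$ and $\FF_{\mathrm{ARMA}(p_1,p_2)}$ correspond to all stationary processes of at most the indicated orders. Following \cite{PP18}, let $E_{n,s}(\omega)$ be the $n\times2$ matrix with $j$-th row $(j^s\cos(j\omega),j^s\sin(j\omega))$. For a proper subspace $\mathcal{L}$ of $\R^n$, let $\rho(\omega,\mathcal{L})$ be the smallest integer $s\geq0$ with $\spn(E_{n,s}(\omega))\nsubseteq\mathcal{L}$, and write $\rho(\omega)=\rho(\omega,\Ml)$.

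\begin{theorem}\label{stationary}
Let $\CC=\CC(\FF)$, where either $\FF\supseteq\FF_{\mathrm{AR}(2)}$, or $\FF=\FF_{\mathrm{ARMA}(p_1,p_2)}$ for some $p_1,p_2\geq0$. If (\ref{cond}) holds, every test with full limiting power has size one. Otherwise $F$ is size-controllable. For $\FF\supseteq\FF_{\mathrm{AR}(2)}$, condition (\ref{cond}) is equivalent to
\begin{equation}\label{freq}
\spn(E_{n,\rho(\gamma)}(\gamma))\subseteq\spn(X)\quad\text{for some }\gamma\in[0,\pi].
\end{equation}
\end{theorem}

The role of (\ref{freq}) was identified in \cite{PP18,PP19}; what is new is the first assertion. Under (\ref{freq}), Theorem 3.10 of \cite{PP19} gives size one for definite F-type statistics with $N=\emptyset$. Their Theorem 3.12 gives it for $N\neq\emptyset$ after enlarging $\FF_{\mathrm{AR}(2)}$ by additive white noise. Neither the enlargement nor the F-type form is needed for this conclusion.

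For $q\geq2$ and a general semialgebraic model, we do not characterize the existence of size-controlled tests that have full limiting power but are not Wald-like. Remark \ref{remq}(ii) shows that $\U$ being a null set is not the criterion there.

\section{Consequences for testing hypotheses on deterministic trends\label{trends}}

Write $x^{(s)}=(1^s,\ldots,n^s)'$.

\begin{corollary}\label{trend}
Suppose that the columns of $X$ include either $x^{(0)},\ldots,x^{(s)}$ for some $s\geq0$, or the two columns of $E_{n,0}(\gamma)$ for some $\gamma\in(0,\pi)$. Suppose that at least one of the corresponding columns of $R$ is nonzero. If $\CC=\CC(\FF)$ with $\FF\supseteq\FF_{\mathrm{AR}(2)}$, then every test with full limiting power has size one.
\end{corollary}

In particular, the size-one statements in Corollaries 5.6, 5.8, 5.9 and 5.10 of \cite{PP19} already hold for AR(2) errors. They concern the tests of \cite{AM92}, \cite{V98} and \cite{BV05}.

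For smaller models the exceptional set matters. Fix $d>0$, and let $\FF_d$ consist of the normalized versions of $|1-\varrho e^{\iota\omega}|^{-2d}$, $0\leq\varrho<1$. For integer $d$ these belong to autoregressions with one root of multiplicity $d$.

\begin{proposition}\label{regimes}
Let $X=(x^{(0)},\ldots,x^{(k-1)})$ with $n\geq k+2$, let the $(i+1)$-th column of $R$ be its first nonzero column, and let $\CC=\CC(\FF_d)$.
\begin{enumerate}
\item If $d<i+1/2$, then $F$ is size-controllable.
\item If $i+1/2\leq d<k+1/2$, then every test with full limiting power has size one.
\item If $d\geq k+1/2$, then (\ref{cond}) holds and $\U=\spn(X,x^{(k)})$. Hence definite F-type statistics with $N=\emptyset$ give size one, but a size-controllable one exists with $N=\spn(X,x^{(k)})$.
\item If $d>k+1/2$ and $c>0$, then $(1+F)\exp(-cJ)$ is size-controllable, where
\[
J(y)=\|\hat u(y)\|^2/\|\Pi_{\spn(X,x^{(k)})^\bot}y\|^2-1 .
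\]
\end{enumerate}
\end{proposition}

\begin{remark}
The quantity $J$ is $J^1_{n,U}$ with $U=x^{(k)}$ in Section 5.1.2 of \cite{PP19}. The statistics of \cite{V98} based on it equal $\exp(-cJ)$ times a quadratic form in $(b,u)$, divided by a positive definite quadratic form in $u$. They are therefore bounded by a multiple of the statistic in Part 4. For $c>0$ they are size-controllable although (\ref{cond}) holds. The simplest instance is testing the mean of an AR(2) process with a double root, that is, $k=1$ and $d=2$.
\end{remark}

\appendix

\section{Appendix: Proofs for general covariance models}

Fix $\mu_0\in\M_0$, and write $P^\Sigma$ and $E^\Sigma$ for $P_{\mu_0,\Sigma/t(\Sigma)}$ and its expectation. Under $P^\Sigma$ the vector $(b,u)$ is centered Gaussian with covariance matrix $\Gamma(\Sigma)=Q'\Sigma Q/t(\Sigma)$. In particular, $E^\Sigma\|b\|^2=\tau(\Sigma)$ and $E^\Sigma\|u\|^2=1$.

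A centered Gaussian vector $\mathbf{w}$ of dimension at most $n$ with $E\|\mathbf{w}\|^2=v>0$ satisfies
\begin{equation}\label{ball}
\Pr(\|\mathbf{w}\|^2\geq Lv)\leq1/L,\qquad\Pr(\|\mathbf{w}\|^2\leq v/L)\leq(n/L)^{1/2}.
\end{equation}
The second bound holds because some coordinate has variance at least $v/n$. It follows that
\begin{equation}\label{tight}
\Delta(C):=\sup_{\Sigma\in\CC}P^\Sigma\big(F/\tau(\Sigma)\notin(1/C,C)\big)\to0\quad\text{as }C\to\infty .
\end{equation}
The Cauchy-Schwarz inequality, applied to the likelihood ratio, gives
\begin{equation}\label{CS}
E_{\mu+v,I}\chi\leq e^{\|v\|^2/2}(E_{\mu,I}\chi)^{1/2}
\end{equation}
for all vectors $\mu,v$ and all Borel functions $\chi$ with values in $[0,1]$.

\medskip
\textbf{Proof of Lemma \ref{equiv}:} The matrices in the definition of $\mathbb{J}(\Ml,\CC)$ are $\tilde\Sigma=Q\Gamma(\Sigma)Q'/(1+\tau(\Sigma))$, and $\tr(Q_2'\tilde\Sigma Q_2)=1/(1+\tau(\Sigma))$. If $\tau(\Sigma_j)\to\infty$, any limit point of $\tilde\Sigma_j$ thus has its column space in $\spn(Q_1)\subseteq\M$ and has rank at most $q<q+m$. Conversely, if $\tilde\Sigma_j$ converges to a matrix with column space in $\M$, then $1/(1+\tau(\Sigma_j))\to0$. The matrices $V(\Sigma)$ lie in a compact set, so $\tau$ is unbounded if and only if $\K\neq\emptyset$. The last claim follows from (\ref{tight}). $\blacksquare$

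\begin{lemma}\label{threshold}
Let $T$ be an F-type statistic and $C\in\R$. On $\R^n\setminus(N\cup\M)$ the function
\[
h_C(y)=\|D^{-1}\|^2\,\frac{\big(\|R\check\beta(\hat u(y))\|+(|C|\,\|\check\Omega(y)\|)^{1/2}\big)^2}{\|\hat u(y)\|^2}
\]
is continuous and $G(\M)$-invariant. If $\check\Omega(y)$ is positive definite and $F(y)\geq h_C(y)$, then $T(y)\geq C$.
\end{lemma}

\textbf{Proof:} Continuity and invariance follow from Assumption \ref{A1}, which also gives $\check\beta(y)=\hat\beta(y)+\check\beta(\hat u(y))$. If $F(y)\geq h_C(y)$, then
\[
\|R\check\beta(y)-r\|\geq\|b(y)\|/\|D^{-1}\|-\|R\check\beta(\hat u(y))\|\geq(|C|\,\|\check\Omega(y)\|)^{1/2}.
\]
Now use $T(y)\geq\|R\check\beta(y)-r\|^2/\|\check\Omega(y)\|$. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{main}:} 1. Let $K\in\K$, and choose $\Sigma_j$ with $V(\Sigma_j)\to K$ and $\tau(\Sigma_j)\to\infty$. For $L>0$ the set $O_L=\{y\in O\setminus\M:h_C(y)<L\}$ is open and $G(\M)$-invariant. The matrix $\check\Omega$ is positive definite almost everywhere on $O$, and $P^{\Sigma_j}$ is absolutely continuous. Lemma \ref{threshold} therefore gives
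\[
P^{\Sigma_j}(T\geq C)\geq\bar P_{V(\Sigma_j)}(O_L)-P^{\Sigma_j}(F<L).
\]
By (\ref{tight}) and the portmanteau theorem, the limit inferior of the right-hand side is at least $\bar P_K(O_L)$. As $L\to\infty$ this increases to $\bar P_K(O\setminus\M)$, which equals $\bar P_K(O)$ since $K\neq0$. Invariance of $T$ now gives (\ref{lower}). If $T$ is definite, then $O=\R^n\setminus N$.

2. Suppose first that $\K=\emptyset$ or $N\subseteq\M$. Take $\check\Omega=\|u\|^2DD'$, so that $T=F$ outside $N$. If $\K=\emptyset$, apply Lemma \ref{equiv}. If $\K\neq\emptyset$ and $N\subseteq\M$, then $\alpha(N)=1$ and Part 1 applies.

In the remaining case $N\supseteq\M$, because $N$ is nonempty, closed and invariant. The set $Z=\{v\in\R^m:\|v\|=1,\ Q_2v\in N\}$ is nonempty, compact and symmetric. For $y\notin\M$ put $d(y)=\dist(u(y)/\|u(y)\|,Z)$. This function is continuous and $G(\M)$-invariant, and it vanishes exactly on $N\setminus\M$.

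For each $j\geq1$ the set $\M\cup\{d\geq1/j\}$ is closed and has $\bar P_K$-probability at most $\alpha(N)$ for every $K\in\K$. By compactness and the portmanteau theorem there are thus numbers $1\leq M_1<M_2<\cdots$, tending to infinity, with
\[
P^\Sigma(d\geq1/j)\leq\alpha(N)+1/j\quad\text{whenever }\tau(\Sigma)\geq M_j .
\]
Choose a continuous nonincreasing $g:(0,\infty)\to[1,\infty)$ with $g(1/j)=M_{j+1}$. Then $\hat\beta$ and $\check\Omega=g(d)\|u\|^2DD'$ satisfy Assumption \ref{A1}, and $T=F/g(d)$ outside $N$. If $M_j\leq\tau(\Sigma)<M_{j+1}$, then $T\leq F/\tau(\Sigma)$ on $\{d<1/j\}$, so
\[
P^\Sigma(T\geq C)\leq\alpha(N)+1/j+\Delta(C).
\]
If $\tau(\Sigma)<M_l$, then $T\leq F$ gives $P^\Sigma(T\geq C)\leq\Delta(C/M_l)$. Hence the limit of the size as $C\to\infty$ is at most $\alpha(N)+1/l$ for every $l$. It is at least $\alpha(N)$ by Part 1. $\blacksquare$

\medskip
\textbf{Proof of Corollary \ref{iff}:} By Theorem \ref{main} the statistic exists if and only if $\bar P_K(N)=1$ for all $K\in\K$. As $N$ is closed, this means that $N$ contains the support $\spn(Q_2K)$ of every $\bar P_K$. By invariance of $N$ this is equivalent to $\U\subseteq N$. Finally, $\cl(\U)$ is closed and $G(\M)$-invariant, so it is admissible if it is a null set. $\blacksquare$

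\section{Appendix: Proof of the zero-one law}

We use the following standard facts, see \cite{BCR98} and \cite{vdD98}.
\begin{enumerate}
\item[(S1)] Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection.
\item[(S2)] A semialgebraic null set lies in the zero set of a nonzero polynomial. The boundary of a semialgebraic set is a null set.
\item[(S3)] A semialgebraic map on a subset of $\R^d$ is continuously differentiable on an open subset of $\R^d$ that is contained in its domain and exhausts the domain up to a null set.
\item[(S4)] The number of connected components is bounded over the members of a semialgebraic family. In particular, an unbounded semialgebraic subset of $\R$ contains a half-line.
\item[(S5)] A semialgebraic function $\psi(M)$ that tends to zero as $M\to\infty$ is $O(M^{-1/l})$ for some integer $l\geq1$.
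\end{enumerate}

The next lemma is the key step. The set $A$ in it is an arbitrary Borel set. The idea of taking a semialgebraic selection and using that the resulting Jacobian is a polynomial comes from the proof of the polynomial Wolff axioms in \cite{KR18}.

\begin{lemma}\label{key}
Let $(\mathcal{G}_s)_{s>0}$ be a semialgebraic family of sets of nonnegative definite $d\times d$ matrices, and put $\mathcal{E}_s=\bigcup_{\Gamma\in\mathcal{G}_s}\Gamma^{1/2}B$. For every $\varepsilon>0$ there is a $c<\infty$ such that, for all $s>0$ and all Borel sets $A\subseteq\R^d$,
\[
P_{0,\Gamma}(A)\geq\varepsilon\ \text{ for all }\Gamma\in\mathcal{G}_s\qquad\text{implies}\qquad\lambda(\mathcal{E}_s)\leq c\,\lambda(A).
\]
\end{lemma}

\textbf{Proof:} Let $\mathbf{w}$ be standard normal in $\R^d$, and let $\varepsilon_1=\varepsilon^2/(2e)$. There is an $\eta>0$ such that $\Pr(|J(\mathbf{w})|<\eta)\leq\varepsilon_1$ for all polynomials $J$ of degree at most $d$ with $J(0)=1$. Otherwise take violating polynomials along $\eta\to0$, and divide each by the norm of its coefficient vector, which is at least one. A limit point is a nonzero polynomial vanishing at $\mathbf{w}$ with probability at least $\varepsilon_1$, which is impossible.

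By (S1) there are semialgebraic maps $H(s,x)$ and $z(s,x)$, defined for $x\in\mathcal{E}_s$, such that $H$ is symmetric and nonnegative definite, $H^2\in\mathcal{G}_s$, $\|z\|\leq1$ and $x=Hz$. Put
\[
G_{s,w}(x)=x+H(s,x)w=H(s,x)(z(s,x)+w).
\]
By (S4) the sets $\{x\in\mathcal{E}_s:G_{s,w}(x)=v\}$ have at most $n_0$ connected components, where $n_0$ does not depend on $(s,w,v)$.

Fix $s$ and $A$ as in the lemma. By (S3), $H(s,\cdot)$ is continuously differentiable on an open set $\mathcal{E}^\circ\subseteq\mathcal{E}_s$ of the same measure. For $x\in\mathcal{E}^\circ$ let $J(x,w)$ be the Jacobian determinant of $G_{s,w}$ at $x$. This is a polynomial in $w$ of degree at most $d$, and $J(x,0)=1$. Since $\Pr(H(s,x)\mathbf{w}\in A)\geq\varepsilon$ and $\|z(s,x)\|\leq1$, inequality (\ref{CS}) gives $\Pr(G_{s,\mathbf{w}}(x)\in A)\geq2\varepsilon_1$. Hence
\[
E\big[\mathbf{1}_A(G_{s,\mathbf{w}}(x))\,|J(x,\mathbf{w})|\big]\geq\eta\varepsilon_1\quad\text{for every }x\in\mathcal{E}^\circ .
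\]
For fixed $w$, a solution $x\in\mathcal{E}^\circ$ of $G_{s,w}(x)=v$ with $J(x,w)\neq0$ is isolated. So there are at most $n_0$ such solutions, and the area formula yields
\[
\int_{\mathcal{E}^\circ}\mathbf{1}_A(G_{s,w}(x))\,|J(x,w)|\,dx\leq n_0\lambda(A).
\]
Tonelli's theorem now gives $\eta\varepsilon_1\lambda(\mathcal{E}_s)\leq n_0\lambda(A)$. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{zeroone}:} Since $\tau$, $V$ and $\Gamma$ are scale invariant, we may replace $\CC$ by the cone it generates. By (S1) the sets $\K$ and $\U_0=\bigcup_{K\in\K}\spn(K)\subseteq\R^m$ are semialgebraic. Condition (a) says that $\U_0$ is a null set. We shall use the auxiliary condition
\begin{enumerate}
\item[($*$)] There are an $\varepsilon>0$, numbers $M_j>0$ and Borel sets $A_j\subseteq\R^m$ with $\lambda(A_j)\to0$, such that $P^\Sigma(u\in A_j)\geq\varepsilon$ whenever $\tau(\Sigma)\geq M_j$.
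\end{enumerate}

1. \emph{(a) implies (b), and (b) implies (c).} If $\K=\emptyset$, take $p=1$. Otherwise, by (S2), a nonzero polynomial vanishes on $\U_0$. Its homogeneous components also vanish there, because $\U_0$ is a cone. Let $p_0$ be a nonzero component. The expectation $E^\Sigma p_0(u)^2$ is a polynomial in $V(\Sigma)$ that vanishes on $\K$. Therefore
\[
\psi(M)=\sup\{E^\Sigma p_0(u)^2:\Sigma\in\CC,\ \tau(\Sigma)\geq M\}
\]
is bounded and semialgebraic, and it tends to zero as $M\to\infty$. By (S5), $\tau(\Sigma)^{1/l}E^\Sigma p_0(u)^2$ is bounded on $\CC$ for some $l$. With $p=p_0^l$ we have
\[
T_p=\frac{F}{\tau(\Sigma)}\cdot\big(\tau(\Sigma)^{1/l}p_0(u)^2\big)^l\cdot\|u\|^{-2\deg p}.
\]
Each factor is bounded in $P^\Sigma$-probability uniformly in $\Sigma$, by (\ref{tight}), Markov's inequality and (\ref{ball}), respectively. This proves (b). Statement (c) follows from (b) by Remark \ref{classes}(i).

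2. \emph{($*$) implies (a).} Apply Lemma \ref{key} to $\mathcal{G}_s=\{V(\Sigma):\tau(\Sigma)\geq s\}$. It gives $\lambda(\mathcal{E}_{M_j})\to0$. The set $\bigcup_{K\in\K}K^{1/2}B$ is contained in $\cl(\mathcal{E}_s)$ for every $s$, and $\lambda(\cl(\mathcal{E}_s))=\lambda(\mathcal{E}_s)$ by (S2). Hence it is a null set. So is $\U_0$, the union of its integer dilates.

3. \emph{(c) implies ($*$).} Let a Wald-like test have size at most $1-3\varepsilon$, where $\varepsilon>0$. Then $P^\Sigma(F<h)\geq3\varepsilon$ for all $\Sigma$. By (\ref{tight}) there is an $M_j$ such that $P^\Sigma(F\leq j)\leq\varepsilon$ whenever $\tau(\Sigma)\geq M_j$. For such $\Sigma$ we get $P^\Sigma(h>j)\geq2\varepsilon$. By (\ref{ball}) the set
\[
A_j=\{v\in\R^m:\|v\|^2\leq1/\varepsilon,\ h(Q_2v)>j\}
\]
then contains $u$ with probability at least $\varepsilon$. As $h$ is invariant and finite almost everywhere, $\lambda(A_j)\to0$.

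4. \emph{Reduction of (d) to $q=1$.} Let $\tau_i$ and $\U_i$ correspond to the $i$-th restriction. The role of $Q_1$ is then played by the unit vector proportional to $X(X'X)^{-1}R_{i\cdot}'$. These $q$ vectors form a basis of $\spn(Q_1)$, so $\max_i\tau_i\leq\tau\leq c\max_i\tau_i$ for a constant $c$. Passing to subsequences gives $\U=\bigcup_i\U_i$. Thus (a) implies (d), by Step 1 for each restriction and Remark \ref{classes}(iii). In view of Step 2, it remains to show that (d) implies ($*$) when $q=1$.

5. \emph{Removing the nuisance coordinates.} Let $q=1$, and let $\varphi$ have full limiting power and size at most $1-4\varepsilon$, where $\varepsilon>0$. We use the usual Hunt-Stein averaging. For $x=(b,u)\in\R^{1+m}$ put
\[
\chi_j(x)=1-\int\varphi(\mu_0+Q_0a+Qx)\,dP_{0,jI_{k-1}}(a),
\]
omitting $a$ if $k=1$. A subsequence converges weak$^*$ in $L^\infty$ to a Borel function $\chi$ with values in $[0,1]$.

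Mix the null distributions with covariance matrix $\Sigma/t(\Sigma)$ over the means $\mu_0+Q_0a$, with $a$ drawn from $P_{0,jI_{k-1}}$. The acceptance probability under the mixture is at least $4\varepsilon$. It differs from $E_{0,\Gamma(\Sigma)}\chi_j$ by $o(1)$, because the total variation distance between $P_{0,jI_{k-1}}$ and any fixed translate of it tends to zero. Hence $E_{0,\Gamma(\Sigma)}\chi\geq4\varepsilon$ for all $\Sigma$. Moreover, $E_{(\theta,0),I}\chi_j$ is a mixture of the probabilities $1-E_{\mu,I_n}\varphi$ over $\mu=\mu_0+Q_0a+Q_1\theta$, with $a$ drawn from $P_{0,(j-1)I_{k-1}}$. All these means have distance $|\theta|$ from $\M_0$. So $E_{(\theta,0),I}\chi\to0$ as $|\theta|\to\infty$.

The set $A=\{\chi\geq2\varepsilon\}$ consequently satisfies $P_{0,\Gamma(\Sigma)}(A)\geq2\varepsilon$ for all $\Sigma$, and for each $L$
\begin{equation}\label{thin}
\lambda\big(A\cap\{|b-\theta|\leq1,\ \|u\|\leq L\}\big)\to0\quad\text{as }|\theta|\to\infty .
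\end{equation}

6. \emph{Verification of ($*$).} Let $L=(2/\varepsilon)^{1/2}$ and $A(s)=A\cap\{|b|\leq Ls,\ \|u\|\leq L\}$. Then $\lambda(A(s))=o(s)$ as $s\to\infty$ by (\ref{thin}). By (\ref{ball}), $P_{0,\Gamma(\Sigma)}(A(s))\geq\varepsilon$ whenever $\tau(\Sigma)\leq s^2$. Lemma \ref{key}, now applied to $\mathcal{G}_s=\{\Gamma(\Sigma):\tau(\Sigma)\leq s^2\}$, gives $\lambda(\mathcal{E}_s)=o(s)$. Consider the semialgebraic set
\[
W=\{(b,u):(b,u)\in\Gamma(\Sigma)^{1/2}B\text{ and }4b^2\geq\tau(\Sigma)\text{ for some }\Sigma\in\CC\}
\]
and its sections $W_u=\{b:(b,u)\in W\}$. Since $W\cap\{|b|\leq s/2\}\subseteq\mathcal{E}_s$, Fatou's lemma shows that
\[
\liminf_{s\to\infty}s^{-1}\lambda(W_u\cap[-s/2,s/2])=0\quad\text{for almost every }u .
\]
For such $u$ the section $W_u$ contains no half-line, so it is bounded by (S4). The sets $A_j=\{u:W_u\nsubseteq(-j,j)\}$ thus decrease to a null set. They lie in the unit ball because $\tr V(\Sigma)=1$. Hence $\lambda(A_j)\to0$.

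Finally let $\tau(\Sigma)\geq4j^2$. Write $(b,u)=\Gamma(\Sigma)^{1/2}\mathbf{w}$ with $\mathbf{w}$ standard normal, so that $b=\tau(\Sigma)^{1/2}v'\mathbf{w}$ for a unit vector $v$. On the event $\{\|\mathbf{w}\|\leq1,\ |v'\mathbf{w}|\geq1/2\}$ we have $(b,u)\in W$ and $|b|\geq j$, and so $u\in A_j$. The probability of this event is positive and depends only on $m$. This proves ($*$). $\blacksquare$

\section{Appendix: Failure of the zero-one law for general models}

We identify $\ell=(\ell_0,\ell_1)\in\R^2$ with the function $\ell(x)=\ell_0+\ell_1x$. For $\Lambda\subseteq\R^2$ let $S(\Lambda)=\{(x,\ell(x)):0\leq x\leq1,\ \ell\in\Lambda\}$. For a probability measure $\nu$ on $\R^2$ let $\nu^x$ be the law of $\ell(x)$. The following lemma is related to the sets with prescribed projections of \cite{F86}. Step 1 of its proof is a variant of the digit construction of Besicovitch sets in \cite{K99}. That compressed segments can have well-spread extensions is the phenomenon exploited by \cite{Fe71}.

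\begin{lemma}\label{lines}
There is a probability measure $\nu$ on $\R^2$ with compact support $\Lambda$ such that $S(\Lambda)$ is a null set and $\nu^x$ is absolutely continuous for almost every $x\notin[0,1]$.
\end{lemma}

\textbf{Proof:} 1. For $0<\eta\leq1$ put $I_\eta=\{x:\eta\leq\dist(x,[0,1])\leq1/\eta\}$. For an integer $p\geq1$ let $\kappa_{\eta,p}$ be the law of
\[
\ell=\sum_{i=1}^p\xi_i2^{-i}\phi_i+2^{-p}\zeta,\qquad\phi_i(x)=\frac{x-i/p}{\eta+i/p}=\frac{x+\eta}{\eta+i/p}-1 .
\]
Here the $\xi_i$ are uniform on $\{0,1\}$, the constant $\zeta$ is uniform on $[0,1]$, and all are independent. We have $\|\ell\|\leq2/\eta$, and every $\kappa_{\eta,p}^x$ is absolutely continuous.

For $x\in I_\eta$ the numbers $|\phi_i(x)|$ are nonincreasing in $i$ and at least $\eta/2$. Two digit strings first differing at position $i$ thus give values of $\sum_l\xi_l2^{-l}\phi_l(x)$ at distance at least
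\[
|\phi_i(x)|\Big(2^{-i}-\sum_{l=i+1}^p2^{-l}\Big)\geq2^{-p}\eta/2.
\]
Each string contributes density one on an interval of length $2^{-p}$. So the density of $\kappa_{\eta,p}^x$ is at most $1+2/\eta\leq3/\eta$.

For $i/p\leq x<(i+1)/p$ with $0\leq i<p$, and for $l>i$, we have $|\phi_l(x)|\leq(l-i)/(p\eta)$. Given the first $i$ digits, $\ell(x)$ therefore lies in an interval of length $2^{1-i}/(p\eta)+2^{-p}$. Summing over the $2^i$ choices of these digits and integrating over $x$ gives $\lambda(S(\operatorname{supp}\kappa_{\eta,p}))\leq3/(p\eta)$.

2. We construct probability measures $\nu_j$ with compact supports $\Lambda_j$ and with densities $f_j(x,\cdot)$ for all $\nu_j^x$. We also construct radii $\varepsilon_j>0$, and write $\Lambda_j^+$ for the closed $\varepsilon_j$-neighborhood of $\Lambda_j$. For $j\geq1$ we require
\begin{equation}\label{induct}
\Lambda_j^+\subseteq\Lambda_{j-1}^+,\qquad\lambda(S(\Lambda_j^+))\leq1/j,\qquad\int_{I_{1/j}}\|f_j(x,\cdot)-f_{j-1}(x,\cdot)\|_1\,dx\leq2^{-j}.
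\end{equation}
Start with $\nu_0=\kappa_{1,1}$ and $\varepsilon_0=1$. Given $\nu_{j-1}$, let $\eta=1/j$, and let $\kappa$ be the image of $\kappa_{\eta,p}$ under $\ell\mapsto\delta\ell$. Denote the density of $(\nu_{j-1}*\kappa)^x$ by $\bar f(x,\cdot)$. By continuity of translations in $L^1$ and dominated convergence, we can fix $\delta\in(0,1)$ with $2\delta/\eta<\varepsilon_{j-1}$ such that, for every $p$,
\[
\int_{I_\eta}\|\bar f(x,\cdot)-f_{j-1}(x,\cdot)\|_1\,dx\leq2^{-j-1}.
\]

Draw $L$ independent points from $\nu_{j-1}$, and let $\nu_j$ be the average of the translates of $\kappa$ by these points. Then $f_j$ has expectation $\bar f$. By the density bound in Step 1,
\[
E\|f_j(x,\cdot)-\bar f(x,\cdot)\|_2^2\leq3/(\eta\delta L)\quad\text{for }x\in I_\eta .
\]
For $x\in I_\eta$ both densities vanish outside a bounded interval that does not depend on $x$, $p$ or $L$. By the Cauchy-Schwarz inequality we can therefore fix $L$, independently of $p$, such that $\int_{I_\eta}\|f_j(x,\cdot)-\bar f(x,\cdot)\|_1dx$ has expectation at most $2^{-j-1}$.

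Next fix $p$ with $3L/(p\eta)<1/j$, and a realization of the points in $\Lambda_{j-1}$ for which this integral is at most $2^{-j-1}$. Translating a set $\Lambda$ changes $S(\Lambda)$ by an area-preserving shear. Hence $\lambda(S(\Lambda_j))\leq3L\delta/(p\eta)<1/j$. The compact sets $S(\Lambda_j^+)$ decrease to $S(\Lambda_j)$ as $\varepsilon_j\downarrow0$, so (\ref{induct}) holds for small $\varepsilon_j$.

3. Let $\nu$ be a weak limit point of $(\nu_j)$. Its support $\Lambda$ lies in every $\Lambda_j^+$, so $S(\Lambda)$ is a null set. By (\ref{induct}), $f_j(x,\cdot)$ converges in $L^1$ for almost every $x\notin[0,1]$. The limit is a density of $\nu^x$. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{kakeya}:} Take $\nu$ and $\Lambda$ from Lemma \ref{lines}. Let $z_1,z_3,\ldots,z_m$ be independent standard normal variables, and put $z_2=z_1/2+cz_3$. Choose $c>0$ such that the Cauchy variable $z_2/z_1$ lies in $[0,1]$ with probability $1-\alpha_0$. Let $\Psi_\ell$ be the covariance matrix of
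\[
\mathbf{v}_\ell=(z_1,\ z_2,\ \ell_0z_1+\ell_1z_2,\ z_4,\ldots,z_m)',
\]
and define
\[
\CC=\{s\Pi_{\M}+Q_2(\Psi_\ell+s^{-1}I_m)Q_2':\ \ell\in\Lambda,\ s\geq1\}.
\]
Here $\tau\to\infty$ if and only if $s\to\infty$, so $\K=\{\Psi_\ell/\tr\Psi_\ell:\ell\in\Lambda\}$. Let $N$ be the set of all $y$ for which $u=u(y)$ satisfies $u_2(u_1-u_2)\geq0$ and $u_3=\ell_0u_1+\ell_1u_2$ for some $\ell\in\Lambda$. This set is closed and $G(\M)$-invariant. For $u_1\neq0$, membership means $(u_2/u_1,u_3/u_1)\in S(\Lambda)$, so $N$ is a null set. We have $\bar P_K(N)=1-\alpha_0$ for every $K\in\K$. Part 2 of Theorem \ref{main} supplies the required statistic.

For the lower bound, draw $\ell$ from $\nu$ independently of the $z_i$. For almost every $(z_1,z_2)$ with $z_2/z_1\notin[0,1]$, the third coordinate $z_1\ell(z_2/z_1)$ has a conditional density. Hence the law of $\mathbf{v}_\ell$ dominates a measure with a density $f$ of total mass $\alpha_0$.

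Fix $s$ and $\sigma^2=1$, and mix the null distributions over $\ell$ according to $\nu$. The law of $u$ under the mixture dominates the convolution of $f$ with $P_{0,s^{-1}I_m}$, which converges to $f$ in $L^1$ as $s\to\infty$. At the same time $F\to\infty$ in probability by (\ref{tight}). The size of a Wald-like test is therefore at least $\int\mathbf{1}\{h(Q_2v)\leq L\}f(v)\,dv$ for every $L$. This tends to $\alpha_0$ as $L\to\infty$. $\blacksquare$

\section{Appendix: Proofs for Sections \ref{power} and \ref{trends}}

\textbf{Proof of Proposition \ref{domination}:} After multiplying all $\Phi_j$ by a constant, we may assume that $\Phi_j-I_n$ is nonnegative definite. Let $\mathbf{Z}_j$ have law $P_{0,\Phi_j-I_n}$, and put $\mu_j=\mu_0+\Pi_{\M}\mathbf{Z}_j$ and $v_j=\Pi_{\M^\bot}\mathbf{Z}_j$. Then $E_{\mu_0,\Phi_j}(1-\varphi)$ is the expectation of $E_{\mu_j+v_j,I_n}(1-\varphi)$. By (\ref{ball}), $v_j$ is bounded in probability, and $\dist(\mu_j,\M_0)=\|Q_1'\mathbf{Z}_j\|\to\infty$ in probability. If $\varphi$ has full limiting power, (\ref{CS}) shows that $E_{\mu_j+v_j,I_n}(1-\varphi)\to0$ in probability. Bounded convergence gives $E_{\mu_0,\Phi_j}\varphi\to1$. $\blacksquare$

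\medskip
\textbf{Proof of Proposition \ref{convex}:} Choose $\Sigma_j\in\CC$ with $\tau(\Sigma_j)\to\infty$, and put $\Psi_j=\Sigma_j/(t(\Sigma_j)\tau(\Sigma_j)^{1/2})$. By convexity, $P_{\mu_0,\sigma^2\Sigma+\Psi_j}$ is a null distribution. Let $\mathbf{Z}_j$ have law $P_{0,\Psi_j}$, and define $\mu_j$ and $v_j$ as in the preceding proof. Now $v_j\to0$ and $\dist(\mu_j,\M_0)\to\infty$ in probability. The total variation distance between $P_{\mu_j+v_j,\sigma^2\Sigma}$ and $P_{\mu_j,\sigma^2\Sigma}$ thus tends to zero in probability, and
\[
\alpha\geq E_{\mu_0,\sigma^2\Sigma+\Psi_j}\varphi=E\big[E_{\mu_j,\sigma^2\Sigma}\varphi\big]+o(1).
\]
The claim follows on letting $j\to\infty$. $\blacksquare$

\medskip
In the remaining proofs, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants that do not depend on $\omega$ or on the varying parameters of the spectral density. Unmarked integrals are over $[0,\pi]$.

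\medskip
\textbf{Proof of Theorem \ref{stationary}:} Let $\mathsf{e}(\omega)=(e^{\iota\omega},\ldots,e^{\iota n\omega})'$, and put $g_{\mathcal{L}}(\omega)=\|\Pi_{\mathcal{L}^\bot}\mathsf{e}(\omega)\|^2$ for a proper subspace $\mathcal{L}$. This is a nonzero even trigonometric polynomial, and $\tr(\Pi_{\mathcal{L}^\bot}\Sigma(f))=2\int g_{\mathcal{L}}f$. The real and imaginary parts of the $s$-th derivative of $\mathsf{e}$ span $\spn(E_{n,s}(\omega))$. Hence $g_{\mathcal{L}}$ vanishes at $\gamma$ to order exactly $2\rho(\gamma,\mathcal{L})$. With $g_0=g_{\Ml}$ and $g_1=g_{\M}$ we have
\[
1+\tau(\Sigma(f))=\int g_0f\Big/\int g_1f .
\]
Since $\Ml\subseteq\M$, we have $\rho(\gamma,\M)\geq\rho(\gamma)$, and the inclusion in (\ref{freq}) is equivalent to strict inequality. We show in each case that either $\tau$ is bounded or Proposition \ref{domination} applies. The latter makes $\tau$ unbounded, so the theorem then follows from Lemma \ref{equiv}.

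1. If (\ref{freq}) fails, $g_0/g_1$ extends continuously to $[0,\pi]$, and $\tau$ is bounded for every $\FF$.

2. Suppose that (\ref{freq}) holds at $\gamma$ and $\FF\supseteq\FF_{\mathrm{AR}(2)}$. Then $g_1(\omega)\lesssim|\omega-\gamma|^{2\rho(\gamma)+2}$ on $[0,\pi]$, and $g_0(\omega)\gtrsim|\omega-\gamma|^{2\rho(\gamma)}$ near $\gamma$. It suffices to find multiples $f\geq1/16$ of elements of $\FF_{\mathrm{AR}(2)}$ for which $\int g_1f$ stays bounded and $\int g_0f\to\infty$. The eigenvalues of $\Sigma(f)$ are then at least $\pi/8$, and Proposition \ref{domination} applies. For $0<\eta\leq1/2$ put
\[
a_\eta(\theta)=|1-(1-\eta)e^{\iota\theta}|^2\asymp\eta^2+\dist(\theta,2\pi\mathbb{Z})^2,
\]
and note that $a_\eta\leq4$.

If $\gamma\in\{0,\pi\}$ and $\rho(\gamma)=0$, take $f(\omega)=1/a_\eta(\omega-\gamma)$, a multiple of an AR(1) density. Then $g_1f\lesssim1$, while $\int g_0f\gtrsim1/\eta\to\infty$ as $\eta\to0$.

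Otherwise let $s=2\rho(\gamma)$ if $\gamma\in(0,\pi)$, and $s=2\rho(\gamma)-2\geq0$ if $\gamma\in\{0,\pi\}$. For small $\delta>0$ choose $\xi\in(0,\pi)$ with $|\xi-\gamma|=\delta$, and put
\[
\eta=\delta^{s+2},\qquad f(\omega)=\frac{1}{a_\eta(\omega-\xi)\,a_\eta(\omega+\xi)} .
\]
This is a multiple of the AR(2) density with characteristic roots $(1-\eta)e^{\pm\iota\xi}$. If $\gamma\in(0,\pi)$, then $a_\eta(\omega+\xi)\asymp1$ on $[0,\pi]$. If $\gamma\in\{0,\pi\}$, then $a_\eta(\omega+\xi)\gtrsim(\omega-\gamma)^2$ on $[0,\pi]$, and $a_\eta(\omega+\xi)\lesssim\delta^2$ for $|\omega-\xi|\leq\eta$. In both cases
\[
g_1(\omega)f(\omega)\lesssim\frac{|\omega-\gamma|^{s+2}}{\eta^2+(\omega-\xi)^2}\lesssim\frac{|\omega-\xi|^{s+2}+\delta^{s+2}}{\eta^2+(\omega-\xi)^2}\lesssim1+\frac{\eta}{\eta^2+(\omega-\xi)^2},
\]
so $\int g_1f$ is bounded. For small $\delta$ the interval $|\omega-\xi|\leq\eta$ lies in $[0,\pi]$, and on it $|\omega-\gamma|\geq\delta/2$. There $g_0f\gtrsim\delta^s/\eta^2$. Thus $\int g_0f\gtrsim\delta^s/\eta=\delta^{-2}\to\infty$.

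3. It remains to treat $\FF_{\mathrm{ARMA}(p_1,p_2)}$ with $p_1\leq1$. Up to a factor, its elements are $f(\omega)=|\vartheta(e^{\iota\omega})|^2/|1-\varrho e^{\iota\omega}|^2$ with $|\varrho|<1$, where $\vartheta$ has degree at most $p_2$ and a coefficient vector of norm one. The denominator is at most $4$, so $\int g_1f\gtrsim1$ by compactness. If $p_1=0$, then $\varrho=0$ and $f\lesssim1$, so $\tau$ is bounded.

Let $p_1=1$. If $g_1(\gamma)=0<g_0(\gamma)$ for $\gamma=0$ or $\gamma=\pi$, the AR(1) construction in Step 2 applies. Otherwise $g_0(\omega)\lesssim g_1(\omega)+\sin^2\omega$ on $[0,\pi]$. As $|1-\varrho e^{\iota\omega}|^2\geq\sin^2\omega$, we obtain $\int g_0f\lesssim\int g_1f+1$, and $\tau$ is bounded. $\blacksquare$

\medskip
\textbf{Proof of Corollary \ref{trend}:} A column of $X$ belongs to $\Ml$ if and only if the corresponding column of $R$ is zero. So $\rho(0)\leq s$ in the polynomial case and $\rho(\gamma)=0$ in the cyclical case. In both cases (\ref{freq}) holds, and Theorem \ref{stationary} applies. $\blacksquare$

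\medskip
\textbf{Proof of Proposition \ref{regimes}:} Let $\eta=1-\varrho$ and $f(\omega)=|1-\varrho e^{\iota\omega}|^{-2d}$. Then $f\geq4^{-d}$, and $f(\omega)\asymp(\eta^2+\omega^2)^{-d}$ on $[0,\pi]$. Let $\M^+=\spn(X,x^{(k)})$, a proper subspace, and let $g_2=g_{\M^+}$. The functions $g_0$, $g_1$, $g_2$ vanish at zero to the orders $2i$, $2k$, $2k+2$. Their integrals against $f$ are therefore comparable to $H_i$, $H_k$, $H_{k+1}$, where
\[
H_s=\int_0^\pi\frac{\omega^{2s}}{(\eta^2+\omega^2)^d}\,d\omega\asymp
\begin{cases}
1,&d<s+1/2,\\
\log(2/\eta),&d=s+1/2,\\
\eta^{2s+1-2d},&d>s+1/2.
\end{cases}
\]
In particular $1+\tau\asymp H_i/H_k$. In Part 1 this ratio is bounded, and Lemma \ref{equiv} applies. In Part 2, $H_k$ is bounded and $H_i\to\infty$ as $\eta\to0$, so Proposition \ref{domination} applies.

In Part 3, $\tau\to\infty$ if and only if $\eta\to0$, and then $H_{k+1}/H_k\to0$. So $\K$ consists of the projection onto the line spanned by $u(x^{(k)})$, and $\U=\M^+$. Now apply Lemma \ref{equiv}, Theorem \ref{main} and Corollary \ref{iff}.

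In Part 4 we have $1+\tau\lesssim\eta^{-2k}$ and $H_{k+1}/H_k\lesssim\eta^\kappa$ for some $\kappa>0$. By (\ref{ball}) and (\ref{tight}), both $\eta^{2k}(1+F)$ and $\eta^{-\kappa}/(1+J)$ are bounded in probability under the null, uniformly in $\varrho$. Choose $l$ with $l\kappa\geq2k$. Then $(1+F)(1+J)^{-l}$ is uniformly bounded in probability. Since $J\geq0$, we have $\exp(-cJ)\lesssim(1+J)^{-l}$, and the claim follows. $\blacksquare$

\end{document}
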